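# The amorphous solid state: a globally stable thermodynamic phase at all crosslink densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of the replica-symmetric amorphous solid state of randomly crosslinked macromolecules is examined at arbitrary crosslink density. For Wiener chains with Gaussian crosslinks and Deam–Edwards statistics, the quenched free energy is computed without replicas in the mean-field limit, and is proved to equal that of this state. The overlaps between equilibrium configurations are proved to concentrate on the values that the state predicts. The state is therefore globally stable, and replica symmetry is unbroken. In addition, the replica Hessian is shown analytically to be positive throughout the solid phase, apart from the Goldstone mode.

## I. Introduction

A liquid of macromolecules solidifies when enough permanent crosslinks are added at random. The replica theory of this transition [2,3] rests on the Deam–Edwards statistics of the crosslinks [4]. With $\mu^2$ the mean number of crosslinks attached to a chain, it predicts that: (i) a fraction $Q$ of the monomers is localized, where $Q$ is the largest root of $Q=1-e^{-\mu^2Q}$; (ii) each localized monomer has Gaussian fluctuations about a random mean position; (iii) the localization lengths obey a self-consistent distribution. All three predictions come from one replica-symmetric stationary point of the free energy.

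Experience with spin glasses shows that such a point can fail in two ways. It can be locally unstable [5], or a distant stationary point can dominate it. Castillo, Goldbart and Zippelius [1] excluded the first possibility to leading order in $\mu^2-1$, treating the sector of the Goldstone mode numerically. They left the second possibility open. Later work constructed the replica-symmetric solution at all densities for particles joined by springs [6], rederived it by the cavity method [7], and related it to resistor networks [8]. We know of no stability result that goes beyond Ref. [1].

The purpose of this paper is to exclude both possibilities at every crosslink density. The main result is global. In the limit where the stationary-point approximation is meant to hold, we prove that the true free energy and the true overlaps are those of the amorphous solid state. No ansatz is made, so non-Gaussian, inhomogeneous and replica-symmetry-breaking competitors are all covered.

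The proof uses the fact that Deam–Edwards disorder is of Nishimori type [9]: the Gibbs measure is a posterior distribution. For such measures, revealing a few variables is known to enforce replica symmetry [10], but this does not identify the state. We borrow from Abbe, Cornacchia, Gu and Polyanskiy [11] the strategy of bounding the free energy between two problems on a tree, one with a revealed boundary and one with sparsely revealed sites. They apply it to two-valued spins (see also Ref. [12]). What we add is an electrical argument that makes the two bounds meet for crosslinked chains, and an argument that removes the revealed sites from the overlaps.

The paper is organized as follows. Section II defines the model and states the results. Section III treats the Hessian. Sections IV and V, which are independent of Sec. III, treat the free energy and the overlaps. Section VI gives our conclusions, and two appendices contain technical estimates.

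## II. Model and amorphous solid state

### A. Randomly crosslinked macromolecules

Consider $N$ chains $c_i(s)$, $0\le s\le1$, in a periodic cube of side $L$ and volume $V=L^d$. Let $W$ be Wiener measure with a uniform starting point. Let $G_x$ be the normalized Gaussian with variance $x$ per component, $g_x$ its periodization, and $g_\infty=1/V$. For a pair of monomers $p=(i,s,j,s')$, write $\int dp=N^{-2}\sum_{ij}\int ds\,ds'$ and

$$\Delta_p=c_i(s)-c_j(s'),\qquad A_p=Vg_{a^2}(\Delta_p),\qquad \bar A=\int dp\,A_p .$$

Note that $A_p\le A_{\max}\equiv Vg_{a^2}(0)$.

A crosslink is a spring with weight $g_{a^2}$. The excluded-volume interaction has the same shape, with strength $\lambda^2=(t+\nu)V/N$, where $t\equiv\mu^2$ and $\nu\ge0$. Thus $\nu$ is the net repulsion $\tilde\lambda^2N/V$ of Ref. [1], whose point crosslinks correspond to $a=0$. Up to an overall constant and a factor $V$ per crosslink, the partition function for a set $\chi$ of crosslinks is

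$$Z(\chi)=\int\prod_iW(dc_i)\;e^{-(t+\nu)N(\bar A-1)/2}\prod_{p\in\chi}A_p . \tag{2.1}$$

The Deam–Edwards law of $\chi$ is proportional to $Z(\chi)$ times the Poisson law of intensity $(tN/2)\,dp$. Equivalently, one first draws $c$ from

$$P_\nu(dc)=z^{-1}e^{-\nu N(\bar A-1)/2}\prod_iW(dc_i),$$

and then draws $\chi$ as a Poisson process of intensity $(tN/2)A_p\,dp$. The Gibbs measure is the conditional law of $c$ given $\chi$. We write $\mathbb E$ for the average over all randomness, including a uniformly chosen $p$.

In terms of $n_k=N^{-1}\sum_i\int ds\,e^{ik\cdot c_i(s)}$, we have $\bar A-1=\sum_{k\ne0}e^{-a^2k^2/2}|n_k|^2\ge0$. For independent chains the mean of $N(\bar A-1)$ is at most $A_{\max}$, since terms with $i\ne j$ have mean $A_p=1$. Jensen's inequality then gives

$$e^{-\nu A_{\max}/2}\le z\le1,\qquad 0\le\mathbb E(\bar A-1)\le A_{\max}/(zN). \tag{2.2}$$

The replica functional enters the partition function multiplied by $N$. The mean-field limit is therefore $N\to\infty$ at fixed $V,t,\nu$, followed by $V\to\infty$. We write

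$$X\simeq Y\quad\text{if}\quad\lim_{L\to\infty}\limsup_{N\to\infty}|X-Y|=0 .$$

### B. The amorphous solid state

Build a random tree from a root chain with a uniformly chosen root monomer. Each chain carries a Poisson number, of mean $t$, of uniformly placed crosslinks. Each crosslink leads to a uniformly chosen *entry point* on a new chain of the next generation. The tree is infinite with probability $Q$.

Give each chain segment a resistance equal to its length, and each crosslink a resistance $a^2$. Let $r_R$ be the resistance from the root monomer to generation $R$, with $r_R=\infty$ if that generation is empty. Let $r=\lim_R r_R$, an increasing limit. Appendix B shows that $r<\infty$ almost surely on infinite trees.

The state of Refs. [1–3] is

$$\Omega_{\hat k}=(1-Q)\delta_{\hat k,\hat0}+\delta_{\tilde k,0}\,\mathbb E\big[e^{-r\hat k^2/2};\,r<\infty\big], \tag{2.3}$$

where $\hat k=(k^0,\dots,k^n)$ and $\tilde k=\sum_\alpha k^\alpha$. Thus $r$ is the squared localization length. We check stationarity in Sec. III A.

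Let $v=r+r'$, with $r'$ an independent copy of $r$, and put $\Lambda=\ln V$. Define

$$\Psi_*(t)=Q^2\Lambda-J(t),\qquad J(t)=\tfrac d2\,\mathbb E\big[\ln 2\pi e(a^2+v);\,v<\infty\big]. \tag{2.4}$$

### C. Results

For independent samples $c^0,\dots,c^m$ from the Gibbs measure of one network, with $m\ge1$, define the overlap

$$q=\int dp\;A_p(c^0)\prod_{\alpha=1}^m\phi_\alpha\big(|\Delta_p(c^\alpha)|\big).$$

Here the $\phi_\alpha$ are continuous functions on $[0,\infty)$ that vanish at infinity, and $|\cdot|$ is the periodic distance. The overlap measures how far apart, in the other samples, are monomers that touch in $c^0$. It is invariant under translations and reflections of each sample, so no symmetry-breaking field is needed.

**Theorem 1 (global stability).** *For all $d\ge1$, $a>0$, $\nu\ge0$ and $t>0$,*

$$\frac1N\,\mathbb E\ln Z\simeq\frac12\int_0^t\Psi_*(u)\,du, \tag{2.5}$$

*and $\mathbb E|q-\bar q|\simeq0$, where, with independent standard Gaussian vectors $\xi_\alpha$,*

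$$\bar q=\mathbb E\Big[\prod_{\alpha=1}^m\phi_\alpha\big(|\sqrt{a^2+v}\,\xi_0+\sqrt v\,\xi_\alpha|\big);\,v<\infty\Big]. \tag{2.6}$$

These are the predictions of the state (2.3). In that state, $\Delta_p(c^\alpha)=D+\sqrt v\,\xi_\alpha$ with $D$ uniform and common to all replicas, which gives Eq. (2.6). Likewise, the $t$-derivative of its replica value of $N^{-1}\mathbb E\ln Z$ is $\frac12\partial_n\mathbb E\,[Vg_{a^2+v}(D)]^{n+1}$ at $n=0$, which is $\frac12\Psi_*$ for large $V$.

Our second result, Theorem 2 below, is local stability for all $t>1$ and $a\ge0$.

## III. Hessian matrix and its eigenvalues

In this section we compute the Hessian without expanding in $t-1$, and then bound its spectrum by means of current conservation.

### A. Radial operators

Let $\rho_{\hat k}=\int ds\,e^{i\hat k\cdot\hat c(s)}$. In the higher-replica sector, as $n\to0$, the functional of Ref. [1] with springs of size $a$ reads

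$$nd\mathcal F=\frac t2\sum_{\hat k}e^{-a^2\hat k^2/2}|\Omega_{\hat k}|^2-\ln\Big\langle\exp\Big(t\sum_{\hat k}e^{-a^2\hat k^2/2}\Omega_{\hat k}\rho^*_{\hat k}\Big)\Big\rangle^W .$$

Stationarity requires $\Omega_{\hat k}=\langle\rho_{\hat k}\rangle$, the average being taken with the exponential weight. In the variables $e^{-a^2\hat k^2/4}\delta\Omega_{\hat k}$ the Hessian is $\frac t2(1-T)$, where

$$T_{\hat k,\hat k'}=t\,e^{-a^2(\hat k^2+\hat k'^2)/4}\langle\rho_{\hat k}\rho^*_{\hat k'}\rangle_c .$$

Insert Eq. (2.3) and expand the exponential. The chain is then tied by a Poisson number, of mean $tQ$, of uniformly placed springs. These have compliances $a^2+r_j$, and end on anchors that are common to all replicas and integrated over the volume.

Now rotate the replica index, so that $\hat k\to(\tilde k/\sqrt{1+n},\breve k)$. The center-of-mass component absorbs the anchors and becomes a free chain. The other $n$ components are tied to the origin. Their covariance is the Green function $\Gamma(s,s')$ of the resistor network, and their determinants drop out as $n\to0$. By the branching property, $\Gamma(s,s)$ has the law of $r$, so Eq. (2.3) is stationary.

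Take $s,s'$ uniform, and write $\Gamma_{11},\Gamma_{22},\Gamma_{12}$ for $\Gamma(s,s),\Gamma(s',s'),\Gamma(s,s')$. The same calculation gives

$$\langle\rho_{\hat k}\rho^*_{\hat k'}\rangle=(1-Q)\delta_{\hat k,\hat k'}\mathbb E\,e^{-\hat k^2|s-s'|/2}+\delta_{\tilde k,\tilde k'}\,\mathbb E_1\,e^{-\tilde k^2|s-s'|/2-(\Gamma_{11}\breve k^2+\Gamma_{22}\breve k'^2-2\Gamma_{12}\breve k\cdot\breve k')/2},$$

where $\mathbb E_1$ is the expectation restricted to the event that there is at least one spring.

We expand in surface harmonics of degree $l$, as in Appendix A of Ref. [1]. With $\kappa=|\tilde k|$, the result is an operator $T_{l,\kappa}=M_\kappa+K_{l,\kappa}$ on $L^2(0,\infty)$. The first term multiplies by

$$M_\kappa(k)=t(1-Q)\,\mathbb E\,e^{-(k^2+\kappa^2)(a^2+|s-s'|)/2},$$

and the second has the symmetric kernel

$$K_{l,\kappa}(k,k')=t\sqrt{kk'}\,e^{-a^2(k^2+k'^2)/4}\;\mathbb E_1\Big[e^{-\kappa^2(a^2+|s-s'|)/2}\,\Gamma_{12}\,e^{-(\Gamma_{11}k^2+\Gamma_{22}k'^2)/2}I_{l-1}(\Gamma_{12}kk')\Big].$$

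We take over the treatment of $l=0$ from Ref. [1]. The regular functions obey the $l=2$ equation, because $I_{-1}=I_1$. The single singular solution is a density fluctuation: it is absent for $\kappa=0$, and otherwise lies in the one-replica sector, where the repulsion controls it. The reduction to $T_{l,\kappa}$ is a replica calculation, of the same status as that in Ref. [1]. The following statement about these operators is rigorous.

**Theorem 2 (local stability).** *Let $t>1$ and $a\ge0$. Then $\|T_{1,0}\|=1$, and $1$ is a simple isolated eigenvalue. For all other $l\ge1$ and $\kappa\ge0$, $\|T_{l,\kappa}\|<1$. For $l\ge2$, $\|T_{l,\kappa}\|\le\|T_{2,0}\|$, so the gap is uniform in $l$ and $\kappa$.*

### B. The zero mode

Let $u(k)=\sqrt k\,e^{-a^2k^2/4}\,\mathbb E\,e^{-rk^2/2}>0$. The resistance $r$ is at least half the distance from the root monomer to the nearest crosslink, and that distance has density at most $2t$. Hence $\mathbb E\,e^{-rk^2/2}\le8t/k^2$, and $u\in L^2$.

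Using $\int_0^\infty x\,e^{-bx^2/2}I_0(yx)\,dx=b^{-1}e^{y^2/2b}$, we find

$$T_{1,0}u(k)=\sqrt k\,e^{-a^2k^2/4}\;t\,\mathbb E\big[\tau\,e^{-r^+k^2/2};\,r'<\infty\big]. \tag{3.1}$$

For a chain with springs,

$$\tau=\frac{\Gamma_{12}}{\Gamma_{22}+a^2+r'},\qquad r^+=\Gamma_{11}-\tau\Gamma_{12}.$$

For a chain without springs, which gives the term $M_0$, $\tau=1$ and $r^+=|s-s'|+a^2+r'$.

These quantities have the same meaning in both cases. Add a spring of compliance $a^2+r'$ at $s'$, and inject unit current at $s$. Then $r^+$ is the new resistance, and $\tau$ is the current through the added spring.

For a Poisson process, the expected sum over its points equals the integral, against the intensity, over one added point (Mecke's formula). Hence

$$t\,\mathbb E\big[\tau e^{-r^+k^2/2};\,r'<\infty\big]=\mathbb E\sum_j\tau_j\,e^{-rk^2/2},$$

where $\tau_j$ is the current through spring $j$. Since $\sum_j\tau_j=1$, we obtain $T_{1,0}u=u$.

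### C. Positivity and gap

Each realization contributing to $K_{l,\kappa}$ is, up to bounded multipliers, an angular sector of the operator on $L^2(\mathbb R^2)$ with kernel

$$e^{-(\Gamma_{11}-\Gamma_{12})k^2/2}\;\frac{\Gamma_{12}}{2\pi}e^{-\Gamma_{12}|k-k'|^2/2}\;e^{-(\Gamma_{22}-\Gamma_{12})k'^2/2}.$$

This has norm at most one, because $0<\Gamma_{12}\le\min(\Gamma_{11},\Gamma_{22})$. It is Hilbert–Schmidt for $s\ne s'$, because then $\Gamma_{12}^2<\Gamma_{11}\Gamma_{22}$. The average $K_{l,\kappa}$ is therefore compact. Also $M_\kappa\le t(1-Q)<1$. By Weyl's theorem, the spectrum of $T_{l,\kappa}$ above $t(1-Q)$ consists of isolated eigenvalues.

From $T_{1,0}u=u$ we obtain, for real $f$,

$$\langle f,(1-T_{1,0})f\rangle=\frac12\iint dk\,dk'\,K_{1,0}(k,k')\,u(k)u(k')\Big[\frac{f(k)}{u(k)}-\frac{f(k')}{u(k')}\Big]^2 . \tag{3.2}$$

This is nonnegative, and vanishes only for $f\propto u$. All the kernels are positive, so each norm equals the top of the corresponding spectrum. The first assertion follows.

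Since $I_l<I_{l-1}$, we have $K_{l,\kappa}<K_{1,0}$ pointwise for $(l,\kappa)\ne(1,0)$, and also $M_\kappa\le M_0$. A normalized eigenfunction with eigenvalue at least one would give

$$1\le\langle|f|,T_{l,\kappa}|f|\rangle<\langle|f|,T_{1,0}|f|\rangle\le1,$$

which is impossible. Pointwise comparison with $T_{2,0}$ gives the last assertion, and Theorem 2 is proved.

The Landau operator of Ref. [1] also has a positive kernel and a positive zero mode. The identity (3.2) therefore replaces the numerical check of its $l=1$ sector.

## IV. Free energy

We now prove Eq. (2.5). We express the derivative of the free energy through the predictability of a new crosslink, and then bound this predictability from both sides. Constants $C$ depend only on $d$, $a$, $\nu$ and an upper bound for $t$. We fix

$$\gamma=\Lambda^{-4},\qquad R=\lceil\Lambda^5\rceil .$$

### A. Adding crosslinks and pinning chains

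Let $\psi(x)=x\ln x-x+1\ge0$, and define

$$B=\mathbb E[A_p\mid\chi,p],\qquad\Psi(t)=\mathbb E\,\psi(B).$$

At fixed $\nu$, increasing $t$ adds crosslinks at rate $(N/2)A_p\,dp$, and each one multiplies $Z$ by $B$. The explicit $t$-dependence of Eq. (2.1) contributes $-(N/2)\mathbb E(B-1)$ to the derivative of $\mathbb E\ln Z$. Therefore

$$\mathbb E\ln Z=\ln z+\frac N2\int_0^t\Psi(u)\,du . \tag{4.1}$$

This is the usual identity for Poisson observations [13].

Next, *pin* each chain independently with probability $\gamma$, meaning that its conformation is revealed. Let $S$ be the set of pinned chains. Define $\Psi^\gamma$ like $\Psi$, conditioning also on $(S,c_S)$. Jensen's inequality gives $\Psi^\gamma\ge\Psi$. It also shows that both functions are nondecreasing in $t$, since the conditional law of $c$ does not depend on when each crosslink was added.

Repeating the derivation of Eq. (4.1) conditionally on the pins, and subtracting, gives

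$$\frac N2\int_0^t(\Psi^\gamma-\Psi)\,du=I(\chi;c_S\mid S),$$

where $I$ is mutual information. Split $\chi$ into the crosslinks $\chi_1$ that touch $S$ and the remainder $\chi_2$. The chain rule gives two terms.

1. The law of $\chi_2$ depends only on the unpinned chains. So $I(\chi_2;c_S\mid S)$ is at most the mutual information between pinned and unpinned chains. This is at most the relative entropy of $P_\nu$ with respect to $\prod W$, and hence at most $-\ln z$.
2. $I(\chi_1;c_S\mid\chi_2,S)$ is at most the mean relative entropy of $\chi_1$, given $c$, with respect to the Poisson process with $A_p$ replaced by one. This is at most $tN\gamma\,\mathbb E\psi(A_p)$.

Since $\psi(A_p)\le A_p\ln A_{\max}+1$, Eq. (2.2) yields

$$\limsup_{N\to\infty}\int_0^t(\Psi^\gamma-\Psi)\,du\le C\gamma\Lambda=C\Lambda^{-3}. \tag{4.2}$$

### B. Reduction to two trees

Let $\mathcal N_p$ be the neighborhood of radius $R$, counted in crosslinks, of the two chains of $p$. It includes conformations and pins. Let $\mathcal G_p$ denote knowledge of $\chi$, $p$, and all chains at distance at least $R$. Appendix A proves two facts for $N\to\infty$ at fixed $L$.

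(a) For bounded measurable $f$, $\int dp\,f(\mathcal N_p)$ converges in probability to its mean on two independent copies of the tree of Sec. II B. On each tree, the positions form a Brownian motion indexed by the resistor network, started uniformly and reduced modulo $L$.

(b) Given $\mathcal G_p$, the law of the interior chains approaches their law on these trees given generation $R$. The convergence is in total variation, in probability.

On one tree, reveal a set of chains in generations $1,\dots,R$, chosen independently of the conformations. Let $w$ be the resistance from the root monomer to this set. Suppose first that the relative positions of the revealed points are known in $\mathbb R^d$. The root monomer then has conditional density $g_w(\cdot-x_0)$, because the conditional variance of a Gaussian network is its effective resistance [14]. By translation invariance, $x_0$ is uniform and independent of the network.

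Knowing the positions only modulo $L$ makes a negligible difference. A union bound shows that some point of the first $R$ generations lies farther than $L/8$ from the root with probability at most $C(1+t)^Re^{-L^2/CR}$. For large $L$ this is below $e^{-L}$. Otherwise, taking nearest periodic images recovers the relative positions. We define $x_0$ by this rule, so that the conditional law above holds with mean error $O(e^{-L})$ in total variation. Since $e^{-CL^2}\le A_p\le CV$, all resulting errors below are at most $e^{-L}$ times a power of $L$.

With both trees, the conditional mean of $A_p$ is thus, up to such errors,

$$b=Vg_{a^2+w+w'}(D),\qquad D=x_0-x_0' . \tag{4.3}$$

Averaging over the uniform variable $D$ gives $\mathbb E\psi(b)=\mathbb E\,h(a^2+w+w')$, where $h(x)=\int g_x\ln(Vg_x)$. We have $h\ge0$, $h(\infty)=0$, and

$$h(x)\ge\Lambda-\tfrac d2\ln2\pi ex. \tag{4.4}$$

The difference between the two sides is the conditional entropy of the winding number of a Gaussian, given its position modulo $L$. It tends to zero as $L\to\infty$, uniformly for $x\le CR$.

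### C. Upper bound

Let $\hat B=\mathbb E[A_p\mid\mathcal G_p]$ and $v_R=r_R+r_R'$. By Jensen's inequality and fact (b),

$$\Psi(t)\le\mathbb E\psi(\hat B)\simeq\mathbb E\,h(a^2+v_R).$$

When $v_R$ is finite it is at most $CR$, so Eq. (4.4) is asymptotically an equality. By Eq. (B1), the event $v_R<\infty=v$ has probability at most $CR^{-1/2}$. Its contribution is $O(\Lambda R^{-1/2})$, which vanishes. On the event $v<\infty$ we have $v_R\uparrow v$, and monotone convergence applies. Hence

$$\Psi(t)\le\mathbb E\psi(\hat B)\simeq\Psi_*(t). \tag{4.5}$$

By Eq. (B2), the error after $N\to\infty$ is bounded uniformly in $L$ on bounded intervals of $t$.

### D. Lower bound

Take $b$ from Eq. (4.3), revealing the pinned chains in generations $1,\dots,R$. The inequality $\psi(x)\ge x\ln b-b+1$ gives $\Psi^\gamma\ge\mathbb E[A_p\ln b-b+1]$. By fact (a), the right side tends to $\mathbb E\,h(a^2+w+w')$, up to the negligible errors above.

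It remains to show that sparse pins hold the root as firmly as the whole boundary does. On an infinite tree, take the unit current from the root to generation $R$. It is a superposition of outward paths, with nonnegative weights that sum to one. Stop each path at its first pinned chain in generations $1,\dots,R$, and discard the paths that meet none.

The pins are independent of the tree, so the discarded weight $\delta$ has conditional mean $(1-\gamma)^R\le e^{-\Lambda}$. What remains is a flow of strength $1-\delta$ into the pinned chains, nowhere larger than the original current. Thomson's principle states that the resistance is the least energy of a unit flow [14]. It gives

$$w\le\frac{r_R}{(1-\delta)^2}\le\frac r{(1-\delta)^2}. \tag{4.6}$$

By Markov's inequality, $\delta\le1/\Lambda$ on both trees, except with probability $2\Lambda e^{-\Lambda}$. On the good event we use Eqs. (4.4) and (4.6), and elsewhere we use $h\ge0$. The result is

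$$\liminf_{N\to\infty}\Psi^\gamma(t)\ge\Psi_*(t)-o(1), \tag{4.7}$$

where $o(1)$ vanishes as $L\to\infty$, uniformly on bounded intervals of $t$.

Now integrate Eqs. (4.5) and (4.7) over $t$. At fixed $L$ the integrands are bounded, so Fatou's lemma handles the limit in $N$. Dominated convergence handles the limit in $L$. By Eq. (4.2), the upper and lower bounds coincide, and Eq. (4.1) gives Eq. (2.5).

## V. Overlaps

We first show that the distant chains add no information about $A_p$ beyond that contained in the crosslinks. We then deduce the concentration of $q$.

### A. Removing the pins

For $t>1$, monotonicity gives

$$\Psi(t)\ge\Lambda^2\int_{t-\Lambda^{-2}}^t\Psi\,du\ge\Psi^\gamma(t-\Lambda^{-2})-\Lambda^2\int_0^t(\Psi^\gamma-\Psi)\,du .$$

By Eq. (4.2), the last term is at most $C/\Lambda$ as $N\to\infty$. For $t>1$, $Q$ is smooth and $J$ is continuous (Appendix B), so $\Psi_*(t-\Lambda^{-2})\simeq\Psi_*(t)$. For $t\le1$ we simply have $\Psi\ge0=\Psi_*$. Combining Eqs. (4.5) and (4.7), we find at every $t$ that

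$$\mathbb E\big[\hat B\ln(\hat B/B)\big]=\mathbb E\psi(\hat B)-\mathbb E\psi(B)\simeq0 .$$

The equality uses $\mathbb E[\hat B\mid\chi,p]=B$. Pinsker's inequality now gives $\mathbb E|\hat B-B|\simeq0$.

Let $B^+=Vg_{a^2+v_R}(D)$ be Eq. (4.3) with generation $R$ revealed. If $\mathcal N_p$ is not a pair of disjoint trees, set $v_R=\infty$. Then

$$\mathbb E|B^+-\hat B|\simeq0,\qquad\mathbb E|B^+-B|\simeq0 . \tag{5.1}$$

### B. Mean distances are fixed by the crosslinks

Normalize $|\phi|\le1$, and define

$$Y_p(c)=\int dx\,g_{v_R}(x-D)\,\phi(|x|).$$

By Sec. IV B, this equals $\mathbb E[\phi(|\Delta_p|)\mid\mathcal G_p]$ with mean error $O(e^{-L})$ as $N\to\infty$. We claim that $Y_p$ is nearly a function of $\chi$ and $p$ alone.

Since $G_{a^2+x}(D)$ decreases strictly with $|D|$, we can define a function $y$ by

$$y\big(G_{a^2+x}(D),x\big)=\mathbb E\,\phi(|D+\sqrt x\,\xi|).$$

For larger first arguments we use the value at $D=0$. Then $y$ is continuous on $(0,\infty)\times[0,\infty)$. Put $Y'_p=y(B/V,v_R)$ if $v_R<\infty$, and $Y'_p=Y_p$ otherwise. This depends only on $\chi$ and $p$.

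Weight the probability measure by $B^+$. As $N\to\infty$, $v_R$ keeps its law under this weighting, and $D$ has conditional density $g_{a^2+v_R}$. Also $v_R\uparrow v$, and $P(v_R<\infty)\to Q^2$. So, outside a set of arbitrarily small weight, either $v_R=\infty$ or $(v_R,D)$ lies in a fixed compact set.

On that compact set, periodization has a vanishing effect, so $Y_p-y(B^+/V,v_R)\to0$ uniformly. By Eq. (5.1), $B/B^+\to1$ in weighted probability. Uniform continuity of $y$ on compact sets then gives $\mathbb E[B^+|Y_p-Y_p'|]\simeq0$.

We may replace $B^+$ by $B$ or by $\hat B$, using Eq. (5.1). Since $Y_p-Y'_p$ is determined by $\mathcal G_p$, we may further replace $\hat B$ by $A_p$. Thus

$$\mathbb E\big[B\,|Y_p-Y_p'|\big]\simeq0,\qquad\mathbb E\big[A_p|Y_p-Y_p'|\big]\simeq0 . \tag{5.2}$$

### C. Concentration

Each pair $(\chi,c^\alpha)$ has the joint law of Sec. II A, and the $c^\alpha$ are independent given $\chi$. We transform $q$ in three steps.

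*First*, replace $\phi_\alpha(|\Delta_p(c^\alpha)|)$ by $Y_{\alpha,p}(c^\alpha)$, for one $\alpha$ at a time. The change is $\int dp\,U_pX_p$, where $X_p=\phi_\alpha-Y_{\alpha,p}$. The factor $U_p$ is bounded by $A_{\max}$ and does not involve $c^\alpha$.

The square of the change involves two independent pairs $p,p'$. Their neighborhoods are disjoint with probability tending to one, and then $X_{p'}$ is determined by $\mathcal G_p$ and $p'$. Condition on these and on the other samples. The conditional mean of $X_p$ is $O(e^{-L})$ in mean, so the mean square change is at most $CA_{\max}^2e^{-L}$ as $N\to\infty$. This vanishes as $L\to\infty$.

*Second*, replace $Y_{\alpha,p}(c^\alpha)$ by $Y_{\alpha,p}(c^0)$. Compare each with $Y'_{\alpha,p}$, and use conditional independence. The mean absolute change is at most

$$\mathbb E\big[B\,|Y_{\alpha,p}-Y'_{\alpha,p}|\big]+\mathbb E\big[A_p|Y_{\alpha,p}-Y'_{\alpha,p}|\big],$$

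which vanishes by Eq. (5.2).

*Third*, we are left with $\int dp\,A_p\prod_\alpha Y_{\alpha,p}$, evaluated on $c^0$ alone. By fact (a), it converges to its mean on the trees. Up to negligible errors, that mean is $\mathbb E[B^+\prod_\alpha Y_{\alpha,p}]$. As $L\to\infty$, the event $v_R=\infty$ contributes nothing, because each $\phi_\alpha$ vanishes at infinity. On the complement, $D$ becomes Gaussian with variance $a^2+v$ under the weight $B^+$. The limit is Eq. (2.6), and Theorem 1 is proved.

## VI. Summary and concluding remarks

The amorphous solid state gives the exact free energy of the mean-field limit at every crosslink density. Its overlaps fluctuate neither thermally nor from sample to sample, so replica symmetry is unbroken. This answers the question of global stability raised in Ref. [1], for crosslinks of any size $a>0$. The local stability found there near the transition extends to the whole solid phase, including $a=0$.

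The overlaps also determine the localization lengths. For $m=1$ and $\phi_1=G_x$, Eq. (2.6) gives

$$\bar q=\mathbb E\,[2\pi(a^2+x+2v)]^{-d/2}.$$

As a function of $x$, this is proportional to the Laplace transform of $y^{d/2-1}e^{-a^2y}(\mathbb E\,e^{-2yr})^2$, so it fixes the law of $r$.

Theorem 1 has three limitations. It concerns the mean-field limit, and does not address critical fluctuations at finite $N/V$. It uses the Deam–Edwards condition that the network is observed under its conditions of preparation. Finally, it does not say that other stationary points are absent, only that none changes the equilibrium free energy or overlaps.

## Appendix A: Local structure of the network

We prove facts (a) and (b) of Sec. IV B, with $L$ and $R$ fixed.

Take $\nu=0$ first, so that the chains are independent. For any fixed monomer, the $W$-average of $A_p$ over the other chain is one. Consider a specified pair of trees with $e$ crosslinks and $n_0$ interior chains, meaning chains at distance less than $R$.

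Its probability density, relative to $W$ for the chains and Lebesgue measure for the arc lengths, has three factors. Choosing labels and placing the crosslinks gives $(1+o(1))\,t^e\prod A$, up to the combinatorial factor for ordering siblings. The absence of further crosslinks within the neighborhood gives $1-O(1/N)$. The absence of crosslinks from interior chains to the remaining chains gives

$$\big[1-tn_0/N+O(N^{-2})\big]^{N-O(1)}\to e^{-tn_0}.$$

The limit is the normalized density of the two trees. Scheffé's lemma turns this into convergence in total variation. The same calculation for two independent pairs gives four independent trees, so the variance of $\int dp\,f$ vanishes. This proves (a) for $\nu=0$. For $\nu>0$, Eq. (2.2) bounds the density of the joint law relative to the case $\nu=0$, uniformly in $N$. Convergence in probability therefore persists.

For (b), the conditional law of the interior chains differs from the tree law only through the factor $e^{-(t+\nu)N\bar A/2}$. The part of $N\bar A/2$ that depends on these chains is

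$$\sum_{i\ \rm interior}\int ds\,\varrho(c_i(s))+O(n_0^2A_{\max}/N),\qquad\varrho(x)=\frac VN\sum_{j\ \rm exterior}\int ds\,g_{a^2}(x-c_j(s)).$$

The Cauchy–Schwarz inequality in Fourier space gives

$$\sup_x|\varrho(x)-1|\le[A_{\max}(\bar A-1)]^{1/2}+n_0A_{\max}/N .$$

This tends to zero in probability, by Eq. (2.2). The extra factor is thus asymptotically constant, uniformly in the interior conformations, which proves (b).

## Appendix B: Estimates for the tree

*Survival.* Let $Q_R=P(r_R<\infty)$ and $\omega_R=Q_R-Q$. From $Q_{R+1}=1-e^{-tQ_R}$ and $t(1-Q)\le1$,

$$\omega_{R+1}=(1-Q)(1-e^{-t\omega_R})\le\frac{\omega_R}{1+t\omega_R/2}.$$

Hence $\omega_R\le2/(tR)$. Also $\omega_R\le Q_1\le t$ for $R\ge1$, so

$$Q_R-Q\le\sqrt{2/R}. \tag{B1}$$

*Mean resistance.* Let $t>1$ and condition on an infinite tree. The chains with infinitely many descendants form a branching tree, the backbone. Its offspring number $X$ is Poisson with mean $tQ$, conditioned to be positive. Thus $P(X\ge2)\ge tQ/(2+tQ)\ge Q/3$.

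Split a unit flow equally at each branching of the backbone. A chain that receives flow $\theta$ dissipates at most $(1+a^2)\theta^2$, including its incoming crosslink. The mean of $\sum\theta^2$ over generation $n$ is $(\mathbb E X^{-1})^n$, and $1-\mathbb EX^{-1}\ge Q/6$. Thomson's principle gives

$$\bar r\equiv\mathbb E[r\mid\text{infinite tree}]\le6(1+a^2)/Q . \tag{B2}$$

In particular, $\mathbb E[v;\,v<\infty]$ and, for $a>0$, $J$ are bounded uniformly in $t$.

*Continuity.* Let $a>0$, and keep the conditioning on an infinite tree. Let $r^{(n)}\le r$ be the resistance to the entry points of generation $n$ of the backbone. Let $\theta_j$ be the corresponding currents at those points.

Continue this flow by the unit current of each subtree. The subtrees are independent of the first $n$ generations of the backbone, so

$$e_n\equiv\mathbb E[r-r^{(n)}]\le\bar r\;\mathbb E\sum_j\theta_j^2 .$$

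Truncating the same flow at generation $n-1$ gives $r^{(n)}-r^{(n-1)}\ge a^2\sum_j\theta_j^2$. Therefore $e_n\le(\bar r/a^2)(e_{n-1}-e_n)$, and

$$e_n\le\bar r\,\big[\bar r/(\bar r+a^2)\big]^n .$$

By Eq. (B2), this tends to zero uniformly on compact subsets of $t>1$. Each $r^{(n)}$ is bounded, and its law is continuous in $t$ in total variation. Since $\ln(a^2+v)$ is Lipschitz in $v\ge0$, $J$ is a locally uniform limit of continuous functions. It is therefore continuous for $t>1$.
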